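\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lm}{Lemma}
\newtheorem{cor}[lm]{Corollary}
\newtheorem{claim}{Claim}
\def\cC{\mathcal C}\def\cH{\mathcal H}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\rk{\operatorname{rk}}
\begin{document}
\begin{center}
{\LARGE Hamilton decompositions and Hamilton packings\\ of claw-free graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A graph is \textit{$K_{1,r}$-free} if it has no induced $K_{1,r}$, and \textit{claw-free} if this holds with $r=3$. We prove that a $K_{1,r}$-free regular graph of large even degree $d$ decomposes into Hamilton cycles if its edge cuts with at least three vertices on each side robustly have more than $2d$ edges. The order of the graph is arbitrary. We also prove that every $k$-connected $K_{1,r}$-free graph has $(\min\{1/4,\,2(r-1)/r^2\}-o(1))k$ edge-disjoint Hamilton cycles. This is asymptotically best possible for every $r\ge7$, and within a factor $3/2$ of best possible for claw-free graphs.
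\end{abstract}

\section{Introduction}
Many conditions are known to make a claw-free graph hamiltonian. Some bound the degrees \cite{MS} and some forbid a second induced subgraph. The theorem of Chiba and Fujisawa \cite{CF} on induced nets, which settled a conjecture of Broersma, unites the two kinds. Behind this work stands the expectation that connectivity alone should be enough.

\begin{conj}[Matthews and Sumner \cite{MS}]\label{MS}
Every $4$-connected claw-free graph is hamiltonian.
\end{conj}
\begin{thm}[Kaiser and Vr\'ana \cite{KV}]
Every $5$-connected claw-free graph of minimum degree at least $6$ is hamiltonian.
\end{thm}

Jackson and Wormald \cite{JW} raised the corresponding question for $K_{1,r}$-free graphs (see \cite{KV3}). That some connectivity suffices there follows from the recently announced proof of Chv\'atal's toughness conjecture \cite{Tough}, which we do not use.

These statements concern a single cycle. We ask how much of the edge set can be split into Hamilton cycles when the connectivity is high. Ryj\'a\v cek's closure \cite{Ry}, on which \cite{CF} and \cite{KV} rest, adds edges and does not preserve this quantity. Our main result is that in a regular graph the whole edge set can be split.

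We call $G$ \textit{$(K,\lambda)$-connected} if, after the deletion of any set of at most $K$ vertices, every edge cut with at least three vertices on each side has at least $\lambda$ edges.

\begin{thm}\label{dec}
For all $r\ge3$ and $\gamma>0$ there is $d_0$ such that, for every even $d\ge d_0$, every $d$-regular $(\gamma d,(2+\gamma)d)$-connected $K_{1,r}$-free graph has a decomposition into Hamilton cycles.
\end{thm}

Oberly and Sumner \cite{OS} showed that a connected, locally connected claw-free graph of order at least three is hamiltonian. Theorem \ref{dec} gives a decomposition version of their result.

\begin{thm}\label{loc}
For all $r\ge3$ and $\gamma>0$, and all sufficiently large even $d$, every connected $d$-regular $K_{1,r}$-free graph in which each neighborhood induces a $\gamma d$-connected graph has a decomposition into Hamilton cycles.
\end{thm}

A graph with $t$ edge-disjoint Hamilton cycles has a $2t$-factor. The next theorem is an approximate converse. It needs no upper bound on the degrees, and only a constant number of vertices are deleted in its hypothesis.

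\begin{thm}\label{pack}
For all $r\ge3$ and $\varepsilon>0$ there are $K$ and $d_0$ such that, for $d\ge d_0$, every $(K,2d)$-connected $K_{1,r}$-free graph with a $d$-factor has at least $(1-\varepsilon)d/2$ edge-disjoint Hamilton cycles.
\end{thm}

Let $h_r(k)$ be the largest $t$ such that every $k$-connected $K_{1,r}$-free graph has $t$ edge-disjoint Hamilton cycles.

\begin{thm}\label{conn}
For fixed $r\ge3$ and $k\to\infty$,
\[
\min\Big\{\frac14,\frac{2(r-1)}{r^2}\Big\}-o(1)\le\frac{h_r(k)}k\le
\min\Big\{\frac38,\frac{2(r-1)}{r^2}\Big\}+o(1).
\]
In particular, $h_r(k)\sim 2(r-1)k/r^2$ for every $r\ge7$.
\end{thm}

Two examples give the upper bound. The first adapts the obstruction to regular factors in \cite{EO}. Take disjoint complete graphs $T_1,\dots,T_{r-1}$ of order $p=\lceil2k/r\rceil$, and join all their vertices to a complete graph of order $s=\lceil(r-2)k/r\rceil$. Add a complete graph of order $(r-1)p$ and a perfect matching between it and $\bigcup T_i$. The result is $K_{1,r}$-free, and it is $k$-connected because $p+s\ge k$ and $(r-1)p\ge k$. If it has a $2t$-factor, then counting the edges at $\bigcup T_i$ gives $2t(r-1)p\le(r-1)p^2+2ts$. Hence $t\le(2(r-1)/r^2+o(1))k$.

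The second adapts the standard example for the subtour relaxation of the travelling salesman problem. Let $4\mid k$. Join two triangles by three disjoint paths of length $\ell\ge2$, giving the edges of the triangles multiplicity $k/4$ and those of the paths multiplicity $k/2$. This multigraph $H$ is $k$-regular and $k$-edge-connected, and it has $3(\ell+1)k/2$ edges. Replace each vertex by $K_k$ so that $E(H)$ becomes a perfect matching. We obtain a $k$-regular $k$-connected claw-free graph, each Hamilton cycle of which yields a spanning closed trail of $H$. The multiplicities of such a trail have constant parity along each path, and they are even on at least one path. So the trail has at least $2(\ell-1)+2\ell$ edges. Letting $\ell\to\infty$ gives $h_r(k)\le3k/8$. The example also shows that $d$-connectedness would not suffice in Theorem \ref{dec}.

The closest earlier results known to us concern line graphs or dense graphs. Bryant et al.\ \cite{BHMS} proved that the line graph of a hamiltonian regular graph of even degree has a Hamilton decomposition. Li et al.\ \cite{LHYB} obtained edge-disjoint Hamilton cycles in line graphs from edge-disjoint spanning closed trails. For graphs whose degree is linear in their order, there are the decomposition theorems of \cite{KO,CKLOT} and the analogue of Theorem \ref{pack} in \cite{FKS}. Our results need large degrees, so they leave Conjecture \ref{MS} open. The asymptotic value of $h_r(k)$ for $3\le r\le6$ also remains open.

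Section \ref{pre} lists the results we quote, and Section \ref{lem} contains the lemmas. We prove Theorems \ref{pack} and \ref{conn} in Section \ref{secpack}, and Theorems \ref{dec} and \ref{loc} in Section \ref{secdec}.

\section{Preliminaries}\label{pre}
Graphs are finite and simple. We write $e_G(X)$ for the number of edges inside $X$, and $e_G(X,Y)$ for the number between disjoint sets $X$ and $Y$. For a partition $\cQ$ of $V(G)$, the multigraph $G/\cQ$ is obtained by shrinking each part to a vertex and deleting loops. Its edges are regarded as edges of $G$. For $S\subseteq V(G)$, let $e_{G-S}(\cQ)$ be the number of these edges with no end in $S$.

The notation $a\ll b$ means that the positive constant $a$ is sufficiently small in terms of $b$ and of all constants to the right of $b$. We use Tur\'an's theorem, the Chernoff--Hoeffding bounds and the local lemma (see \cite{AS}), and standard facts on flows and matroids (see \cite{Sch}).

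Every set of evenly many vertices of a tree is the set of odd-degree vertices of a subgraph of that tree. Hence the union of two edge-disjoint spanning trees contains a connected spanning subgraph with even degrees (Jaeger \cite{Ja}).

\begin{thm}[Chv\'atal and Erd\H os \cite{CE}]\label{CE}
If the connectivity of a graph exceeds its independence number, then any two of its vertices are joined by a Hamilton path.
\end{thm}

\begin{thm}[Egawa and Ota \cite{EO}]\label{EO}
Let $r\ge3$ and let $d\ge2$ be even. Every $K_{1,r}$-free graph of minimum degree at least $\frac{r^2}{4(r-1)}d+2r$ has a $d$-factor.
\end{thm}

\begin{thm}[Aharoni, Berger and Meshulam {\cite[Theorem 1.3 and Section 5]{ABM}}]\label{ABM}
Let $(R_\omega)_{\omega\in S}$ be a finite family of nonempty finite sets. Let $\cK$ be the simplicial complex of those subsets of $S$ whose sets $R_\omega$ are pairwise disjoint. Let $w^*$ be the minimum of $\sum\alpha_\omega$ over all $\alpha\ge0$ such that $\sum_{\omega'}\alpha_{\omega'}|R_\omega\cap R_{\omega'}|\ge1$ for every $\omega$. Then $\tilde H_i(\cK;\mathbb R)=0$ for $-1\le i\le w^*-2$.
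\end{thm}

A digraph has no loops and at most one arc in each direction between two vertices. A digraph of order $n$ is a \textit{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbors in $S$.

\begin{thm}[K\"uhn and Osthus \cite{KO}]\label{KO}
For every $\alpha>0$ there is $\tau>0$ such that the following holds for every $\nu>0$ and all sufficiently large $n$. A robust $(\nu,\tau)$-outexpander of order $n$ in which all in- and outdegrees equal $q\ge\alpha n$ decomposes into directed Hamilton cycles.
\end{thm}

\section{Lemmas}\label{lem}
Our graphs may have arbitrarily many vertices, so we cannot take a union bound over their cuts. The first lemma takes its place. It combines Theorem \ref{ABM} with a homological form of a theorem of Aharoni and Berger \cite{AB}, whose short proof we include.

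\begin{lm}\label{round}
Consider a random base of a matroid $M$ on $\Omega$ in which every element occurs with positive probability. Let each $\omega\in\Omega$ have a nonempty finite set $R_\omega$ of resources. The load of a resource is the expected number of elements of the base that have it. If the loads of the members of $R_\omega$ sum to at most $1$ for every $\omega$, then $M$ has a base in which no two elements share a resource.
\end{lm}
\begin{proof}
Let $x_\omega$ be the probability of $\omega$, and let $\cK$ be the complex of sets in which no resource is shared. Let $F\ne\Omega$ be a flat and $S=\Omega\setminus F$. For every $\alpha$ as in Theorem \ref{ABM},
\[
\rk M-\rk F\le\sum_{\omega\in S}x_\omega\le
\sum_{\omega'\in S}\alpha_{\omega'}\sum_{\omega\in S}x_\omega|R_\omega\cap R_{\omega'}|\le\sum_{\omega'\in S}\alpha_{\omega'}.
\]
Hence $\tilde H_i(\cK[S];\mathbb R)=0$ for $-1\le i\le\rk M-\rk F-2$.

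Suppose that no face of $\cK$ spans $M$. Let $\cL$ be the order complex of the flats other than $\Omega$. It is a cone, since there is a least flat. A simplex $F_0\subset\dots\subset F_j$ satisfies $j\le\rk M-\rk F_0-1$. By induction on $j$, there is therefore an augmentation-preserving chain map from $\cL$ to $\cK$ which sends each such simplex into $\cK[\Omega\setminus F_0]$. Follow it by barycentric subdivision, and then by the simplicial map which sends each nonempty face to its closure in $M$.

The resulting chain map of $\cL$ to itself has Lefschetz number $1$. However, the image of $F_0\subset\dots\subset F_j$ involves only closures of nonempty subsets of $\Omega\setminus F_0$, and none of these is $F_0$. So all traces on chains are zero, contrary to the Hopf trace formula.
\end{proof}

The next two lemmas supply random bases. They concern the inequality
\begin{equation}\label{part}
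e_{G-S}(\cQ)\ge D(|\cQ|-1)-J|S|\qquad\text{for all }S\subseteq V(G).
\end{equation}

\begin{lm}\label{cuts}
Let $\lambda$ and $m$ be positive integers, let $G$ be $K_{1,r}$-free and $(K,\lambda)$-connected, and let $\Delta=\lceil\lambda/K\rceil$. Then every partition $\cQ$ of $V(G)$ into sets of size at least $K+3$ satisfies \eqref{part} with $D=\lambda/(2+2/m)$ and $J=rm\Delta$.
\end{lm}
\begin{proof}
We may assume $|\cQ|\ge2$. Let $X\in\cQ$ and $Y=V(G)\setminus X$. We have $\Delta|Z|+e(X\setminus Z,Y\setminus Z)\ge\lambda$ for every $Z$. By the max-flow min-cut theorem, there is a set $E_X$ of $\lambda$ edges between $X$ and $Y$ with maximum degree at most $\Delta$.

Put $e=e_{G-S}(\cQ)$, and count the $\lambda|\cQ|$ pairs $(X,xz)$ with $xz\in E_X$ and $x\in X$. At most $2e$ of them have $x,z\notin S$, and at most $\Delta|S|$ have $x\in S$. For $z\in S$, let $L_z$ be the set of vertices $x\notin S$ occurring in such a pair with $z$. Each $L_z$ meets each part in at most $\Delta$ vertices, and each vertex lies in at most $\Delta$ of the sets $L_z$.

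Since $L_z\subseteq N_G(z)$, Tur\'an's theorem shows that $L_z$ spans at least $\frac12|L_z|(|L_z|/(r-1)-\Delta)$ edges between different parts. This is at least $\frac12m\Delta|L_z|$ if $|L_z|\ge(r-1)(m+1)\Delta$. So the sets $L_z$ of at least this size have total size at most $2e/m$. Therefore
\[
\lambda|\cQ|\le(2+2/m)e+\big(1+(r-1)(m+1)\big)\Delta|S|,
\]
which gives \eqref{part}.
\end{proof}

\begin{lm}\label{tree}
Let $D$ be a positive integer, and suppose that $\cP$ and all coarser partitions satisfy \eqref{part}. Then there is a random spanning tree $T$ of $G/\cP$ such that each edge lies in $T$ with probability at most $1/D$, and each vertex of $G$ has expected degree at most $2J/D$ in $T$.
\end{lm}
\begin{proof}
Take the union of $D$ copies of the cycle matroid of $G/\cP$. By the matroid union theorem, the edges with no end in $S$ have rank
\[
\min_\cQ\big(e_{G-S}(\cQ)+D(|\cP|-|\cQ|)\big)\ge D(|\cP|-1)-J|S|,
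\]
where $\cQ$ ranges over $\cP$ and the coarser partitions. In particular, each base consists of $D$ disjoint spanning trees.

Given weights $y\ge0$ on $V(G)$, choose a base greedily in increasing order of the edge weights $\max\{y_u,y_v\}$. For every $a\ge0$, it has at most $J|\{v:y_v>a\}|$ edges of weight more than $a$. Integrating over $a$, we see that its degrees satisfy $\sum_vy_vd(v)\le2J\sum_vy_v$. By the minimax theorem, some random base has all expected degrees at most $2J$. Choose one of its $D$ trees uniformly.
\end{proof}

Let $0<\rho\le1$. A graph of order $n$ is \textit{$\rho$-solid} if
\begin{itemize}
\item[(S1)] $e(X,Y)\ge\rho|X||Y|$ for every partition $\{X,Y\}$ of its vertex set, and
\item[(S2)] $e(X)\ge\rho|X|^2$ whenever $|X|\ge\sqrt n$.
\end{itemize}
A vertex set is $\rho$-solid if it induces such a graph. The following is a simple form of the partition into robust components in \cite{KLOS}.

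\begin{lm}\label{split}
Let $c>0$ and $\rho=c^2/8$. A graph of order $n$ and minimum degree at least $cn$ has a vertex partition into sets of size at least $\rho n$ which satisfy {\rm(S1)}. If it is $K_{1,r}$-free and $n$ is large, then these sets are $(\rho/r)$-solid.
\end{lm}
\begin{proof}
Choose a partition $\cP$ minimizing $e(\cP)+\rho\sum_{P\in\cP}\binom{|P|}2$. Splitting a part does not decrease this sum, which gives (S1). Comparison with the trivial partition gives $e(\cP)\le\rho n^2/2$, so the parts of size at most $cn/2$ together have at most $cn/4$ vertices. There are at most $2/c$ other parts. Hence each vertex $v$ has at least $3\rho n$ neighbors in some part. Moving $v$ there does not decrease the sum, so $v$ has at least $2\rho n$ neighbors in its own part.

If the graph is $K_{1,r}$-free, then every independent set $I$ satisfies $|I|cn\le(r-1)n$. Now (S2) follows from Tur\'an's theorem.
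\end{proof}

\begin{lm}\label{link}
Let $H$ be a $\rho$-solid graph whose order $n$ is large in terms of $\rho$, and let $\xi=\rho^2/100$. Obtain $H'$ by deleting at most $\xi n$ edges at each vertex, and then at most $\xi n$ vertices. Any nonempty family of at most $\xi n$ disjoint pairs of vertices of $H'$ can be joined by disjoint paths of $H'$ which together cover $V(H')$.
\end{lm}
\begin{proof}
After the edges are deleted, at least $\rho n|X|/3$ edges leave each set $X$ with $|X|\le n/2$. So the graph is $\rho n/3$-connected, and by (S2) its independence number is at most $\rho n/100$. While at most $\rho n/6$ vertices are deleted, it stays $\rho n/6$-connected, and any two vertices are joined by a path of order at most $8/\rho$.

Join all pairs but one in turn by such paths, avoiding the other pairs and the earlier paths. This deletes at most $\xi n(1+8/\rho)<\rho n/6$ vertices. Apply Theorem \ref{CE} to the last pair.
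\end{proof}

Let $\cC$ be a family of disjoint vertex sets of $G$. Consider a nonempty set of disjoint nontrivial paths whose ends lie in $\bigcup\cC$ and whose inner vertices are exactly the vertices outside $\bigcup\cC$. Each path defines an edge or a loop on $\cC$. We call the set a \textit{frame} for $\cC$ if the resulting multigraph is connected and has even degrees. An Euler tour of this multigraph pairs up the ends within each member of $\cC$, so we obtain the following.

\begin{cor}\label{frame}
Suppose that each member of $\cC$ is the vertex set of a subgraph $H'$ as in Lemma \ref{link}, and contains at most $\xi n$ ends of a given frame. Then the frame extends to a Hamilton cycle of $G$ by edges of these subgraphs.\qed
\end{cor}

\section{Proof for the graphs with a regular factor}\label{secpack}
Theorems \ref{pack} and \ref{conn} will be deduced at the end of this section from the following statement, which is also needed in Section \ref{secdec}.

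\begin{thm}\label{main}
Let $1/d\ll\theta\ll\varepsilon,1/r$. Let $F$ be a spanning subgraph of a graph $G$ with all degrees $d$ or $d-1$. Suppose that
\begin{itemize}
\item[\rm(A)] $e_G(X)\ge|X|^2/(3r)$ whenever $X\subseteq N_F(v)$ for some $v$ and $|X|\ge d^{1/3}$, and
\item[\rm(B)] every partition of $V(G)$ into sets of size at least $\sqrt d$ satisfies \eqref{part} with $D=\lfloor(1-\theta)d\rfloor$ and $J=\theta d/4$.
\end{itemize}
Then $G$ has at least $(1-\varepsilon)d/2$ edge-disjoint Hamilton cycles.
\end{thm}

We split most of $F$ into systems of paths and close them up inside random vertex sets, as is done for dense graphs in \cite{FLS}. Here these sets fall into arbitrarily many small hubs, and Lemma \ref{round} connects the hubs for all the cycles at once.

\begin{proof}
Choose an integer $m$ with $\theta\ll1/m\ll\varepsilon,1/r$. Put $s=m^4$, $B=m^{12}$ and $h=\lceil d/m^{10}\rceil$, and write $N(v)=N_F(v)$. The members of $[B]=\{1,\dots,B\}$ are called \textit{batches}.

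Give each vertex $v$ a set $A(v)$ of $s$ batches, a \textit{label} in $[2B]$ and a \textit{type} in $\{1,2,3\}$, all uniformly at random. Let each edge of $F$ be \textit{owned} by one end with probability $1/m$, be owned by the other end with probability $1/m$, and be \textit{ordinary} otherwise. All choices are independent. Put $W_j=\{v:j\in A(v)\}$ and
\[
p=\frac{1-2/m}{2B}\binom{B-s-1}s\Big/\binom Bs,\qquad q=\lceil pd+d^{2/3}\rceil,\qquad t=Bq.
\]
Then $(1-3/m)d\le2t\le(1-1/m)D$. We shall find $t$ Hamilton cycles.

\begin{claim}\label{rand}
The choices can be made so that the following hold for all vertices $v$, batches $j$, labels $\ell$ and types $\tau$.
\begin{itemize}
\item[\rm i)] At least $d/(4m^9)$ vertices $x\in N(v)\cap W_j$ have type $\tau$, satisfy $A(x)\cap A(v)\subseteq\{j\}$, and are such that $v$ owns $vx$.
\item[\rm ii)] For each $x\in N(v)$, at most $2d/B$ other vertices $y\in N(v)\cap W_j$ satisfy $A(x)\cap A(y)\not\subseteq\{j\}$.
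\item[\rm iii)] At most $d/B$ vertices of $N(v)$ have label $\ell$.
\item[\rm iv)] If $v\notin W_j$, then the number of ordinary edges $vy$ such that $y\notin W_j$, $y$ has label $\ell$ and $A(v)\cap A(y)=\emptyset$ differs from $pd$ by at most $d^{2/3}$.
\end{itemize}
\end{claim}
\begin{proof}
Condition on $A(v)$, or on $A(x)$ in ii). Each quantity is then binomial. The success probability is at least $(1-m^{-4})/(3m^9)$ in i), at most $s^3/B^2=1/B$ in ii), $1/(2B)$ in iii), and $p$ in iv). So some condition fails at $v$ with probability $e^{-\Omega(d^{1/3})}$. This event shares random choices with at most $d^2$ others, and the local lemma applies.
\end{proof}

Let $\rho=1/(216r^3)$. By (A), any $h$ vertices of $N(v)$ contain a set inducing minimum degree at least $h/(3r)$. By Lemma \ref{split} and (A), they therefore contain a $\rho$-solid set of size at least $\rho h$.

For each $j$, take a maximal family $\cH_j$ of disjoint $\rho$-solid sets of sizes between $\rho h$ and $h$, each contained in $W_j\cap N(v)$ for some $v$. We call them \textit{hubs}, and put $U_j=\bigcup\cH_j$. By maximality,
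\begin{equation}\label{few}
|(N(v)\cap W_j)\setminus U_j|<h\qquad\text{for all }v.
\end{equation}
For $v\notin U_j$, let $Q_j^\tau(v)$ be the set of vertices in Claim \ref{rand} i) that lie in $U_j$. Then $|Q_j^\tau(v)|\ge d/(5m^9)$.

An edge $xy$ inside a hub of $\cH_j$ is \textit{private} to this hub if $A(x)\cap A(y)=\{j\}$. No edge is private to two hubs. An edge $vx$ with $v\notin U_j$ and $x\in Q_j^\tau(v)$ is not private to any hub.

A \textit{$j$-map} is a map $f:V(G)\to U_j$ with $f(v)=v$ for $v\in U_j$, and $f(v)\in Q_j^3(v)$ otherwise. For each $j$-map, apply (B) and Lemma \ref{tree} to the partition $\{f^{-1}(C):C\in\cH_j\}$, and fix the resulting random tree $T_f$. Every vertex has expected degree at most $\theta$ in $T_f$.

We shall use an edge $uv$ of $T_f$ through the path $f(u)uvf(v)$. The outer edges of this path must not themselves be in demand as tree edges, although the demand depends on $f$. A fixed point removes this circularity.

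\begin{claim}\label{fix}
There are random $j$-maps $f_j$ $(j\in[B])$ with the following properties. Put $w(e)=2q\sum_j\Pr(e\in T_{f_j})$, and call $e$ busy if $w(e)\ge\sqrt\theta$. Then $w(e)\le1-1/m$, and each vertex meets at most $\sqrt\theta\,d$ busy edges. For $v\notin U_j$, the edge $vf_j(v)$ is never busy, and $\Pr(f_j(v)=x)\le6m^9/d$ for all $x$.
\end{claim}
\begin{proof}
Consider the compact convex set of vectors $w\ge0$ on $E(G)$ with $\sum_{e\ni v}w(e)\le\theta d$ for all $v$. Given such a vector, choose the values $f_j(v)$ for $v\notin U_j$ independently, taking $x\in Q_j^3(v)$ with probability proportional to $\max\{0,\sqrt\theta-w(vx)\}$. These weights sum to at least $\sqrt\theta\,d/(5m^9)-\theta d\ge\sqrt\theta\,d/(6m^9)$, so each probability is at most $6m^9/d$.

The vector $w'(e)=2q\sum_j\Pr(e\in T_{f_j})$ depends continuously on $w$. It satisfies $\sum_{e\ni v}w'(e)\le2t\theta\le\theta d$ and $w'(e)\le2t/D\le1-1/m$. By Brouwer's theorem we can take $w'=w$.
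\end{proof}

Divide a set of $t$ \textit{colors} equally among the batches. For a color $i$ of batch $j$, we also write $\cH_i$, $U_i$, $Q_i^\tau$ for $\cH_j$, $U_j$, $Q_j^\tau$.

\begin{claim}\label{paths}
There are edge-disjoint subgraphs $P_i$ of $F$, one for each color, with the following properties. Each $P_i$ consists of disjoint paths whose inner vertices are exactly the vertices outside $U_i$. Their ends lie in $U_i$ and have type $1$ or $2$, and each $C\in\cH_i$ contains at most $30|C|/m$ of them. No edge of $P_i$ is busy or private, or joins its owner to a vertex of type $3$.
\end{claim}
\begin{proof}
By Walecki's construction, the complete graph on the $2B$ labels decomposes into Hamilton paths $\Pi_1,\dots,\Pi_B$. Each label is an end of exactly one of them. Orient each of these paths from one end to the other.

Let the digraph $\vec F_j$ have an arc from $u$ to $v$ whenever $uv$ is ordinary and not busy, $u,v\notin W_j$, $A(u)\cap A(v)=\emptyset$, and the label of $v$ is the successor of that of $u$ on $\Pi_j$. These digraphs are acyclic and edge-disjoint, and their in- and outdegrees are at most $q$.

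For $v\notin U_j$, let $a_j^1(v)$ and $a_j^2(v)$ be the amounts by which its outdegree and indegree fall short of $q$. By Claim \ref{rand} iv), both are at most $2d^{2/3}+1+\sqrt\theta\,d\le q/B$, unless $v\in W_j$ or the label of $v$ is an end of $\Pi_j$. Using \eqref{few} and Claim \ref{rand} iii), we obtain for all $v$, $x$, $j$ and $\tau=1,2$
\begin{equation}\label{def}
\sum_{j'\notin A(v)}a_{j'}^\tau(v)\le2q,\qquad
\sum_{y\in N(x)\setminus U_j}a_j^\tau(y)\le q(h+3d/B)\le2qh.
\end{equation}

We treat the batches in turn. For each $v\notin U_j$ we add to $\vec F_j$ exactly $a_j^1(v)$ arcs from $v$ to $Q_j^1(v)$ and $a_j^2(v)$ arcs from $Q_j^2(v)$ to $v$, along edges that are neither busy nor already used. To see that this is possible, let $x\in Q_j^\tau(v)$. If $vx$ was used in an earlier batch $j'$, then $j'\in A(x)$ and hence $j'\notin A(v)$. By \eqref{def}, at least $d/(5m^9)-2q-\sqrt\theta\,d\ge d/(6m^9)\ge q$ edges are available to $v$ for each $\tau$.

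Spread $a_j^\tau(v)$ evenly over these edges. By \eqref{def}, each $x\in U_j$ receives weight at most $12qhm^9/d\le13q/m$. By the integrality of flows, we can choose the arcs so that each $x\in U_j$ meets at most $14q/m$ of them.

Every vertex outside $U_j$ now has in- and outdegree $q$. Divide each hub into as few sets of size at most $\lfloor m/14\rfloor$ as possible, and shrink these sets. Apply K\H onig's edge-coloring theorem to the bipartite multigraph of tails and heads, using the $q$ colors of batch $j$. In each color, every vertex outside $U_j$ has one entering and one leaving arc, and every shrunk set has at most one of each. No vertex of $U_j$ has both entering and leaving arcs, so there is no directed cycle. The color classes are as required.
\end{proof}

For each color $i$ and each $\sigma\in\{1,2\}$ we perform the following experiment. Sample $f=f_j$, where $j$ is the batch of $i$, and then sample $T_f$. Each edge $uv$ of $T_f$ gives an \textit{$(i,\sigma)$-link}, which consists of these data.
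\begin{itemize}
\item Its \textit{main edge} is $uv$. Its \textit{guide edges} are the edges $zf(z)$ with $z\in\{u,v\}\setminus U_i$. Together they form a path from $f(u)$ to $f(v)$, since these two vertices lie in different hubs.
\item Its \textit{slots} are the pairs $(z,k)$, where $k$ is a color and $z\notin U_k$, such that either $k=i$ and $z\in\{u,v\}\cup N_{P_i}(u)\cup N_{P_i}(v)$, or $uv\in E(P_k)$ and $z\in\{u,v\}$. There are at most eight slots.
\item Each slot $(z,k)$ has two \textit{anchors} $x\in Q_k^3(z)$ such that the \textit{anchor edge} $zx$ is not busy. We choose the anchors one after another, uniformly subject to being different from $u,v,f(u),f(v)$ and from the earlier anchors of this link.
\item Its \textit{marks} are the pairs $(x,i)$ with $x\in\{u,v,f(u),f(v)\}$, and the pairs $(x,k)$ such that $x$ is an anchor of a slot $(z,k)$.
\end{itemize}
A link has at most $20$ marks and at most $19$ edges. These edges are distinct, because the anchors are new vertices and an edge has only one owner.

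Let $b=\lfloor\theta^{-1/4}\rfloor$.

\begin{claim}\label{links}
We can choose sets $L_{i,\sigma}$ of $(i,\sigma)$-links, each forming a spanning tree on $\cH_i$, so that no two chosen links share an edge or a mark. Moreover, each vertex meets at most $\lceil t/b\rceil$ chosen main edges, and each $C\in\cH_k$ has at most $20\lceil|C|/b\rceil$ vertices $x$ for which $(x,k)$ is a chosen mark.
\end{claim}
\begin{proof}
Regard each possible $(i,\sigma)$-link as an edge between the hubs of $f(u)$ and $f(v)$. The $2t$ experiments give a random base of the direct sum of the $2t$ resulting cycle matroids.

Divide the colors into $\lceil t/b\rceil$ blocks of size at most $b$. For each color $k$, divide each $C\in\cH_k$ into $\lceil|C|/b\rceil$ groups of size at most $b$, and let each other vertex be a group by itself. The resources of a link are its edges and, for each of its marks $(x,k)$, the two pairs
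\[
(x,\ \text{the block of }k)\qquad\text{and}\qquad(\text{the group of }x\text{ for }k,\ k).
\]

We estimate the loads. The edges of $P_k$ are not busy, so a pair $(z,k)$ is a slot of at most $6\theta+2\sqrt\theta\le8\sqrt\theta$ links in expectation. Given all earlier choices, an anchor takes any one value with probability at most $6m^9/d$. Hence the expected number of uses of $zx$ as a guide or anchor edge at $z$ for color $k$ is at most
\[
(2\theta+16\sqrt\theta)\,6m^9/d\le108m^9\sqrt\theta/d.
\]
Put $\mu=110m^9\sqrt\theta$. Summing over $k$, we see that an edge $e$ has load at most $w(e)+\mu$. Summing over $z\in N(x)$ and adding $2\theta$ for main edges, we see that $(x,k)$ is a mark of at most $\mu$ links in expectation. So every resource other than an edge has load at most $b\mu$.

Guide and anchor edges are not busy. Therefore the loads of the resources of one link sum to at most
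\[
(1-1/m+\mu)+18(\sqrt\theta+\mu)+40b\mu\le1.
\]
The claim now follows from Lemma \ref{round}.
\end{proof}

Fix a color $i$. Delete from $P_i$ all chosen main edges, of any color, and all edges that meet a main edge of $L_{i,1}\cup L_{i,2}$. Add the guide edges of $L_{i,1}\cup L_{i,2}$ and the main edges of $L_{i,1}$. If a vertex $z\notin U_i$ now has degree less than two, then $(z,i)$ is a slot of a chosen link. Restore its degree to two by anchor edges of one such slot.

Every vertex of $U_i$ has degree at most one in the resulting graph. Indeed, the marks are distinct, and a vertex of $U_i$ which receives a new edge either has type $3$ or has lost any edge it had in $P_i$. The ends of an added main edge have no further neighbors outside $U_i$, so there is no cycle. Thus we have disjoint paths with ends in $U_i$ which cover all other vertices. Those coming from $L_{i,1}$ connect all the hubs.

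For a link of $L_{i,2}$, we may replace its guide edges by its main edge. This preserves the properties just listed, and it changes the parity of the number of ends in exactly the two hubs joined by the link. Since $L_{i,2}$ is a spanning tree, a suitable set of replacements makes all these numbers even. We obtain a frame for $\cH_i$; it is nonempty because no hub contains all the vertices. The $t$ frames are edge-disjoint, and any private edge in them is a main edge.

Finally, we extend the frames one at a time by Corollary \ref{frame}. In each hub $C$ we use only its private edges, avoiding the main edges and the edges of earlier cycles of the same batch. By Claims \ref{rand} ii) and \ref{links}, this excludes at most $2d/B+\lceil t/b\rceil+2q\le5|C|/(\rho m^2)$ edges at each vertex. The number of ends in $C$ is at most $30|C|/m+20\lceil|C|/b\rceil$. Both numbers are less than $\rho^2|C|/100$. We obtain $t\ge(1-\varepsilon)d/2$ edge-disjoint Hamilton cycles.
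\end{proof}

\begin{proof}[Proof of Theorem \ref{pack}]
Apply Theorem \ref{main} to a $d$-factor $F$. Condition (A) follows from Tur\'an's theorem. Condition (B) follows from Lemma \ref{cuts} with $\lambda=2d$ and $m=\lceil1/\theta\rceil$, provided that $1/d\ll1/K\ll\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
The upper bound was shown in the introduction. Given $\varepsilon$, take $K$ from Theorem \ref{pack}. Let $d$ be the largest even integer with $2d\le k-K$ and $\frac{r^2}{4(r-1)}d+2r\le k$. A $k$-connected $K_{1,r}$-free graph is $(K,2d)$-connected, and it has a $d$-factor by Theorem \ref{EO}. So $h_r(k)\ge(1-\varepsilon)d/2$ for large $k$.
\end{proof}

\section{Proof for the regular graphs}\label{secdec}
We follow the pattern of \cite{KO}: set aside an absorbing structure, decompose the rest approximately, and absorb what is left. Here the leftover is first confined to disjoint sets of size $\Theta(d)$, and Theorem \ref{KO} is applied in each of them.

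\begin{proof}[Proof of Theorem \ref{dec}]
Let $G$ be such a graph. Decreasing $\gamma$ only weakens the hypothesis, so we may choose constants with
\[
1/d\ll\varepsilon\ll\eta'\ll p\ll\eta\ll\kappa\ll\rho'\ll1/M\ll\gamma\ll\rho\ll1/r,
\]
where $M$ is an integer. Put $q=\lfloor\eta d\rfloor$, $q'=\lfloor\eta'd\rfloor$ and $\beta=1/(100r)$. Implicit constants do not depend on $d$ or $G$.

\begin{claim}\label{clusters}
$V(G)$ has a partition $\cC$ into $\rho$-solid sets of sizes between $\rho d$ and $d/\rho$.
\end{claim}
\begin{proof}
A \textit{core} is a set of at most $d$ vertices inducing minimum degree at least $d/(3r)$. By Tur\'an's theorem, every neighborhood contains a core. Let $c=1/(36r^2)$, and take a maximal family of cores any two of which share fewer than $cd$ vertices. Every vertex has at least $cd$ neighbors in some member. It lies in fewer than $6r$ members, since otherwise its degree would be at least $2d-\binom{6r}2cd>d$.

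Assign each vertex lying in no member to a member in which it has at least $cd$ neighbors. Assign every other vertex, independently and uniformly, to a member containing it. By the Chernoff bound and the local lemma, we can arrange that each vertex has at least $cd/(12r)$ neighbors in its own class. A class has at most $d/c$ vertices, since each of them has at least $cd$ neighbors in one set of size at most $d$. Apply Lemma \ref{split} to each class.
\end{proof}

We call the members of $\cC$ \textit{clusters}. Let $b=\lfloor\kappa^2d\rfloor$.

\begin{claim}\label{trees}
$G/\cC$ has $b+d$ edge-disjoint spanning trees whose union has maximum degree $O(1)$ in $G$. Each of them covers $O(\sqrt d)$ vertices of each cluster. The union of the first $b$ is a matching of $G$ which covers at most $2\kappa|C|$ vertices of each cluster $C$.
\end{claim}
\begin{proof}
Apply Lemma \ref{cuts} with $K=\gamma d$, $\lambda=\lfloor(2+\gamma)d\rfloor$ and $m=\lceil100/\gamma\rceil$. It shows that Lemma \ref{tree} applies to $\cC$ with $D=\lfloor(1+\gamma/3)d\rfloor$ and with $J$ depending only on $r$ and $\gamma$. Take $b+d$ copies of the resulting random tree. Divide their indices into consecutive blocks of size $b$, the last possibly smaller.

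Divide each cluster into as few small groups of size at most $1/\kappa$ as possible, and also into as few large groups of size at most $\sqrt d$ as possible. The resources of an edge $e$ in copy $i$ are $e$ itself and, for each end $v$ of $e$, the pairs (small group of $v$, block of $i$) and (large group of $v$, $i$). Their loads sum to at most
\[
\frac{b+d}D+\frac{4J}D\Big(\frac b\kappa+\sqrt d\Big)\le1.
\]
Lemma \ref{round}, applied to the direct sum of the $b+d$ cycle matroids, gives the trees.
\end{proof}

Call the last $d$ trees \textit{background trees}. From the first $b$, allot $2q$ trees to each $\sigma\in[M]$, and set aside $4q'$ more.

Give each vertex an index chosen uniformly among those $\sigma\in[M]$ whose trees do not cover it. At most one index is excluded. Let $C_\sigma$ be the set of vertices of index $\sigma$ in a cluster $C$. By the Chernoff bound, we can arrange in each cluster that $|C_\sigma|\le2|C|/M$, and that each vertex of $C$ has at least $\rho|C|/(2M)$ neighbors in each $C_\sigma$. By Lemma \ref{split}, each $C_\sigma$ splits into $\rho'$-solid sets of size at least $\rho'd$. We call these sets \textit{pieces} of index $\sigma$, and let $\cP$ be the partition of $V(G)$ into pieces.

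Extend the $4q'$ trees set aside to edge-disjoint spanning trees of $G/\cP$ by edges inside clusters, keeping their union a matching. This can be done greedily. Each tree needs $O(1)$ edges in a cluster $C$, and at most $3\kappa|C|$ vertices of $C$ are ever covered. These vertices meet at most $3\kappa d^2/\rho$ edges, whereas every split of $C$ into two unions of pieces is crossed by at least $\rho\rho'^2d^2$ edges. We call the extended trees \textit{connectors}.

In each piece $P$, fix distinct vertices $z_P,x_{P,1},\dots,x_{P,q}$. Form $R$ by keeping each edge inside a cluster with probability $\beta$, and form $R_P$ by keeping each edge of $R[P\setminus\{z_P\}]$ with probability $p$. We fix an outcome such that, for all clusters $C$ and pieces $P$,
\begin{itemize}
\item $R[C]$ is $\beta\rho/2$-solid and $R[P]$ is $\beta\rho'/2$-solid;
\item $R_P$ is $p\beta\rho'/4$-solid and has maximum degree at most $p|P|$;
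\item $e_R(X)\le3\beta|X|^2+4|X|\log_2d$ for all $X\subseteq C$, and hence for all $X\subseteq V(G)$.
\end{itemize}
Each cluster can be treated separately by a union bound. It has at most $(d/\rho)^a$ subsets of size $a$. A cut whose smaller side has size $a$ violates (S1) with probability $e^{-\Omega(da)}$. A set of size $a=\Omega(\sqrt d)$ violates (S2) with probability $e^{-\Omega(a^2)}$. The last inequality fails for a set of size $a$ with probability at most $d^{-4a}$.

\begin{claim}\label{absorb}
There are edge-disjoint Hamilton cycles $H_{\sigma,i}$ $(\sigma\in[M]$, $i\in[q])$ and a $2q'$-factor $F'$ edge-disjoint from them, such that the following hold.
\begin{itemize}
\item[\rm i)] They avoid the connectors and use only edges of $R$ and of the allotted trees. Every edge of $F'$ lies inside a piece.
\item[\rm ii)] For each piece $P$ of index $\sigma$, the cycle $H_{\sigma,i}$ contains a path $A_{P,i}$ from $x_{P,i}$ to $z_P$ with vertex set $P$.
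\item[\rm iii)] The graph $A_P=\bigcup_iA_{P,i}$ is $p^2$-solid.
\end{itemize}
\end{claim}
\begin{proof}
Throughout the construction we avoid the connectors, the edges already used, and the edges of the graphs $R_P$ not prescribed for the current path. This excludes at most $2Mq+2q'+pd/\rho+2$ edges at each vertex, which is within the tolerance of Lemma \ref{link} for $R[P]$ and $R[C]$.

Split the edges of $R_P$ outside the connectors into $q$ matchings of size at most $\sqrt p\,|P|$, the $i$th of which avoids $x_{P,i}$. This can be done greedily, since each edge is barred from at most $3\sqrt p\,|P|<q$ matchings. If the $i$th matching is $u_1v_1,\dots,u_\ell v_\ell$, apply Lemma \ref{link} in $R[P]$ to the pairs $(x_{P,i},u_1),(v_1,u_2),\dots,(v_\ell,z_P)$. Together with the matching, this gives $A_{P,i}$. The graph $A_P$ contains all of $R_P$ except a matching, and it has $q$ edges at $z_P$. Hence iii) holds.

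For each $(\sigma,i)$, take two new trees allotted to $\sigma$, and a connected spanning subgraph of $G/\cC$ with even degrees in their union. Its edges form a matching of $G$ which avoids the pieces of index $\sigma$. Together with the paths $A_{P,i}$ in these pieces, they form a frame for the clusters with the inner vertices of these paths removed. A cluster $C$ loses at most $2|C|/M$ vertices and contains $O(\sqrt d)$ ends. Corollary \ref{frame}, applied with the graphs $R[C]$, gives $H_{\sigma,i}$.

Finally, by applying Lemma \ref{link} to the ends of an unused edge, we find $q'$ further Hamilton cycles in each $R[P]$. Their union is $F'$.
\end{proof}

Obtain $G'$ from $G$ by deleting the edges of the cycles $H_{\sigma,i}$, of $F'$ and of the connectors. All its degrees are $d'$ or $d'-1$, where $d'=d-2Mq-2q'$.

\begin{claim}\label{bulk}
$G'$ has $t\ge(1-\varepsilon)d'/2$ edge-disjoint Hamilton cycles.
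\end{claim}
\begin{proof}
We apply Theorem \ref{main} with $G'$ as both $G$ and $F$. The deleted edges outside $R$ form a graph of bounded degree. So (A) follows from Tur\'an's theorem in $G$ and the bound on $e_R(X)$, because $1/(2r)-3\beta>1/(3r)$.

For (B), let $\cQ$ be a partition into sets of size at least $\sqrt{d'}$, and let $S\subseteq V(G)$. Obtain $S^+$ by adding to $S$ every cluster $C$ with $|S\cap C|\ge\rho|C|/4$. Then $|S^+|\le4|S|/\rho$. For each cluster $C$, choose a part $Q(C)\in\cQ$ containing as many vertices of $C\setminus S$ as possible. Call a vertex of $C\setminus S^+$ \textit{misplaced} if it is not in $Q(C)$, and let $a$ be the total number of misplaced vertices.

Let $X\ne\emptyset$ be the set of misplaced vertices of one cluster $C$ in one part. Then $|X|\le|C|/2$. By (S1), at least $\rho|C||X|/2$ edges of $G$ join $X$ to the rest of $C$, and at least $\rho|C||X|/5$ of these lie in $G'-S$. Hence the edges inside clusters contribute at least $\rho^2da/10$ to $e_{G'-S}(\cQ)$.

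A part not of the form $Q(C)$ contains only misplaced vertices and vertices of $S^+$. So each background tree has at least $|\cQ|-1-(a+|S^+|)/\sqrt{d'}$ edges between clusters with different parts $Q(C)$. Such an edge lies in $G'$, and it is counted by $e_{G'-S}(\cQ)$ unless one of its ends is misplaced or in $S^+$. The union of the background trees has bounded degree, so
\[
e_{G'-S}(\cQ)\ge d(|\cQ|-1)+\frac{\rho^2da}{10}-2\sqrt d\,(a+|S^+|)
\ge d(|\cQ|-1)-\frac{8\sqrt d}\rho|S|.
\]
This gives (B).
\end{proof}

Put $u=d/2-Mq-t=q'+d'/2-t$, so that $q'\le u\le2q'$. Let $E^*$ be the set of edges between different pieces which lie in none of the $t+Mq$ cycles found so far. It contains the connectors, and its maximum degree is at most $\varepsilon d+1$.

\begin{claim}\label{cover}
There are $u$ edge-disjoint Hamilton cycles in $E^*\cup\bigcup_PA_P$ which cover $E^*$.
\end{claim}
\begin{proof}
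Name $2u$ of the connectors $T_1,T_1',\dots,T_u,T_u'$, and put $T_0'=\emptyset$. Split the other edges of $E^*$ into sets $N_1,\dots,N_u$ so that each $N_i\cup T_i\cup T_i'\cup T_{i-1}'$ is a matching, and each $N_i$ covers at most $p^5|P|$ vertices of each piece $P$. This can be done greedily. An edge is barred from at most $2(\varepsilon d+3)$ indices by the first condition and from at most $3\varepsilon d/p^5$ by the second, and these numbers sum to less than $u$.

Put $I_0=\emptyset$. For $i=1,\dots,u-1$ in turn, choose $I_i\subseteq T_i'$ so that
\[
Z_i=N_i\cup T_i\cup I_i\cup(T_{i-1}'\setminus I_{i-1})
\]
has even degrees in $G/\cP$. Define $Z_u$ by the same formula with $I_u=T_u'$. The sets $Z_i$ partition $E^*$. Since $d$ is even, $E^*$ has even degrees in $G/\cP$, and hence so does $Z_u$. Each $Z_i$ is a matching containing $T_i$, so it is a frame for $\cP$.

Each frame has at most $p^5|P|+O(\sqrt d)$ ends in a piece $P$, and $2u\le p^5|P|$. So we can extend the frames in turn by Corollary \ref{frame}, using the graphs $A_P$ without the edges of the earlier extensions.
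\end{proof}

These cycles have taken edges from the paths $A_{P,i}$, which we must now rebuild. Remove from $G$ the cycles of Claims \ref{bulk} and \ref{cover}, and those edges of the cycles $H_{\sigma,i}$ which lie on no path $A_{P,i}$. Every remaining edge lies inside a piece. Let $G_P$ be what remains in $P$. In $G_P$, the vertex $z_P$ has degree $q$, each $x_{P,i}$ has degree $2q-1$, and all other vertices have degree $2q$. Moreover, $G_P$ contains $A_P$ except for at most $2u$ edges at each vertex.

\begin{claim}\label{last}
$G_P$ decomposes into $q$ Hamilton paths, the $i$th of which joins $x_{P,i}$ to $z_P$.
\end{claim}
\begin{proof}
Write $n=|P|$, $z=z_P$ and $x_i=x_{P,i}$, and let $Y$ be the set of the $q$ neighbors of $z$ in $G_P$. A cut of $G_P-z$ with smaller side $X$ has at least $(p^2n/2-2u-1)|X|\ge|X|$ edges. By the max-flow min-cut theorem, $G_P-z$ has $q$ edge-disjoint paths, possibly trivial, which join $x_1,\dots,x_q$ bijectively to $Y$. Orient them towards $Y$. The other edges of $G_P-z$ form a graph with even degrees, which we orient with equal in- and outdegrees. Orient the edges at $z$ towards $z$, and add a new arc from $z$ to each $x_i$. In the resulting digraph, all in- and outdegrees equal $q$.

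Take $\tau$ from Theorem \ref{KO} for $\alpha=\eta\rho/2$. We may assume $p\ll\tau$. Put $\nu=p^6$, and note that $u\le\nu n$. Let $S\subseteq P$ with $\tau n<|S|<(1-\tau)n$, and let $S_0$ be the set of vertices of $S$ with fewer than $\nu n$ in-neighbors in $S$. Then $e_{A_P}(S_0)\le(\nu n+u)|S_0|$, so (S2) gives $|S_0|\le2p^4n$.

Half of the arcs between $S$ and $P\setminus S$ leave $S$. By (S1), at least $(p^2\tau n^2/2-2un)/2\ge p^3n^2$ arcs leave $S$. Hence at least $(p^3-\nu)n$ vertices outside $S$ have at least $\nu n$ in-neighbors in $S$. Since $p^3-\nu-2p^4\ge\nu$, the digraph is a robust $(\nu,\tau)$-outexpander.

By Theorem \ref{KO}, it decomposes into $q$ directed Hamilton cycles. Each of them contains exactly one of the new arcs, and deleting these arcs gives the required paths.
\end{proof}

In each cycle $H_{\sigma,i}$, replace every path $A_{P,i}$ by the $i$th path of Claim \ref{last}, which has the same ends and the same vertex set. The resulting $Mq$ Hamilton cycles, together with those of Claims \ref{bulk} and \ref{cover}, use every edge of $G$ exactly once.
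\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
We may assume $\gamma\le1$. By Theorem \ref{dec}, it suffices to show that the graph is $(\gamma d/5,(2+\gamma/5)d)$-connected. It is $\gamma d$-connected, because a minimal separating set also separates the neighborhood of each of its vertices. Delete at most $\gamma d/5$ vertices, and split the rest into $X$ and $Y$ with $3\le|X|\le|Y|$.

If $|X|\le10/\gamma$, then $e(X,Y)\ge3(d-\gamma d/5-10/\gamma)\ge(2+\gamma/5)d$. Otherwise, by K\H onig's theorem, there is a matching of at least $10/\gamma$ edges between $X$ and $Y$. The ends of each such edge have at least $4\gamma d/5$ common neighbors in $X\cup Y$, and each common neighbor gives an edge of the cut. No edge is counted more than twice, so $e(X,Y)\ge4d$.
\end{proof}

\end{document}
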